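# Supersymmetric $\mathbb Z_N\times\mathbb Z_M$ Orientifolds in 4D: Existence, Chirality and Finiteness

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study $\Omega\mathcal R$ orientifolds of type IIA string theory on $T^6/(\mathbb Z_N\times\mathbb Z_M)$. All eight point groups admit $\mathcal N=1$ solutions, and we give the massless spectra for $\mathbb Z_4\times\mathbb Z_4$ and $\mathbb Z_6\times\mathbb Z_6$. On factorizable lattices without discrete torsion, exactly four groups admit chiral solutions. One of them is $\mathbb Z_6\times\mathbb Z_3$, where we find a three-family model. For every group and lattice we prove that there are finitely many supersymmetric configurations of flat D6-branes, without assuming that the branes factorize. The bound on the charges also covers coisotropic D8-branes.

## 1 Introduction

A classification of string vacua in a given class should say which backgrounds have solutions, which of them allow chiral matter, and whether the solutions are finite in number. Toroidal orientifolds with D-branes at angles [1,2] are simple enough for these questions to have exact answers.

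Förste, Honecker and Schreyer [3] constructed such orientifolds for the point groups $\mathbb Z_N\times\mathbb Z_M$. They obtained non-chiral models for $(N,M)=(2,2),(4,2),(3,3),(6,3)$ and concluded that the other groups are inconsistent. Chiral models were later found for $\mathbb Z_2\times\mathbb Z_2$ [4] and $\mathbb Z_4\times\mathbb Z_2$ [5]. The groups $\mathbb Z_2\times\mathbb Z_6$ and $\mathbb Z_2\times\mathbb Z_6'$ turned out to be consistent [6]. The homological form of tadpole cancellation [7] and the counting of O-planes in [8] suggest the same for $\mathbb Z_4\times\mathbb Z_4$ and $\mathbb Z_6\times\mathbb Z_6$, but to our knowledge their spectra have not been worked out.

Douglas and Taylor [9] proved finiteness for $\mathbb Z_2\times\mathbb Z_2$, and Loges and Shiu [10] counted the solutions. Other orbifolds were treated in [11], and magnetized branes on certain elliptic threefolds in [12]. The toroidal results assume that each brane is a product of three one-cycles. They leave out obliquely embedded three-tori and coisotropic D8-branes [13], which are equally supersymmetric and exactly solvable.

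In this paper we answer the three questions for all eight groups. We construct the two missing orientifolds and determine which groups allow chirality. We then prove finiteness for arbitrary flat D6-branes, with an explicit bound that is uniform in the closed string moduli.

Section 2 contains the general construction. Section 3 treats $\mathbb Z_4\times\mathbb Z_4$ in detail, and section 4 gives the results for $\mathbb Z_6\times\mathbb Z_6$. Sections 5 and 6 deal with chirality and section 7 with finiteness. Appendix A derives the inequalities on which the finiteness proof rests. Appendix B lists the spectra.

## 2 General Setup

Let $z_i=x_i+iy_i$, $i=1,2,3$, be coordinates on $T^6$, and let $\mathcal R$ be complex conjugation. The point group $G\subset SU(3)$ acts diagonally and is one of [14]

$$\mathbb Z_2\times\mathbb Z_2,\ \ \mathbb Z_4\times\mathbb Z_2,\ \ \mathbb Z_2\times\mathbb Z_6,\ \ \mathbb Z_2\times\mathbb Z_6',\ \ \mathbb Z_3\times\mathbb Z_3,\ \ \mathbb Z_6\times\mathbb Z_3,\ \ \mathbb Z_4\times\mathbb Z_4,\ \ \mathbb Z_6\times\mathbb Z_6 .$$

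Until section 7 there is no discrete torsion, and all O6-planes have the standard negative charge. A D6-brane is supersymmetric if it is calibrated by $\mathrm{Re}(dz_1dz_2dz_3)$.

For $g\in G$, the fixed set of $\mathcal Rg$ consists of $n_g$ parallel three-tori. We call the one through the origin $L_g$. The point group permutes these planes:

$$hL_g=L_{gh^{-2}} . \tag{1}$$

Each has stabilizer $S=G\cap E$, where $E\cong\mathbb Z_2\times\mathbb Z_2$ is the group of diagonal sign matrices in $SU(3)$.

We use the usual perturbative consistency conditions. Untwisted tadpoles cancel if [7]

$$\sum_a[\Pi_a]=4\sum_{g\in G}n_g[L_g]\quad\text{in } H_3(T^6). \tag{2}$$

Here $a$ runs over all branes on the covering torus, including images and Chan–Paton multiplicities. Since $(\Omega\mathcal Rg)^2=1$, the crosscaps have no twisted charge, so the twisted charges must cancel among the branes. Finally, every $USp(2)$ probe must see an even number of doublets [15]. This holds in all models below, because each stack has a fundamental representation of even dimension.

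The net number of bifundamentals is the intersection number on the orbifold. For a brane $a$ with orientifold image $a'$, the net numbers of antisymmetric and symmetric tensors are [4,7]

$$\tfrac12\,(a'\circ a\pm O6\circ a). \tag{3}$$

Condition (2) is solved on any invariant lattice by placing

$$M_g=4n_g \tag{4}$$

branes on $L_g$. To specify the Chan–Paton action, pick one plane in each orbit (1). Its stabilizer in the orientifold group is generated by $S$ and $\Omega\mathcal Rg$. In rotated coordinates this is the orientifold group of a torus, $\mathbb Z_2$ or $\mathbb Z_2\times\mathbb Z_2$ model, so we can use the representations of [16,17]. Thus $\Omega\mathcal Rg$ acts by transposition, and the non-trivial elements of $S$ act as imaginary quaternion units on $\mathbb R^4\otimes\mathbb R^{n_g}$.

The group $G/S$ acts freely on the planes. The Chan–Paton spaces on the other planes are therefore defined by transport, with no further condition.

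A brane couples to the $h$-twisted sector only if $h\in S$, and then through $\mathrm{tr}\,\gamma_h=0$. Hence all tadpoles cancel. Each orbit contributes a gauge factor $SO(M_g)$, $U(M_g/2)$ or $USp(M_g/2)$, for $|S|=1,2,4$ respectively. Our $USp(2k)$ is the group called $Sp(k)$ in [3].

In sections 3–6 the lattice is a product of three two-dimensional lattices. A line in a square or hexagonal torus has type **A** if it runs along a shortest lattice vector, and type **B** if it bisects two adjacent shortest vectors. A lattice orientation is labelled by the types of the $\mathcal R$-invariant plane $L_1$.

## 3 The $\mathbb Z_4\times\mathbb Z_4$ $\Omega\mathcal R$–Orientifold

The sixteen planes lie at angles $k_i\pi/4$ with $\sum k_i\equiv0 \bmod 4$. They form four orbits, distinguished by the parities of the $k_i$. Passing from one orbit to another changes the type in two tori. There are therefore two orientations, for which (4) gives

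$$\begin{aligned}
\mathbf{AAA}:&\quad \text{orbits }\mathbf{AAA},\mathbf{ABB},\mathbf{BAB},\mathbf{BBA}, && M=32,8,8,8,\\
\mathbf{BBB}:&\quad \text{orbits }\mathbf{BBB},\mathbf{BAA},\mathbf{ABA},\mathbf{AAB}, && M=4,16,16,16.
\end{aligned}\tag{5}$$

Since [3] excluded this group on the basis of the Klein bottle, we first check (5) against the amplitudes.

### 3.1 The one-loop amplitudes

In a single $T^2$, let $n$ be the number of fixed circles of a reflection, and let $\lambda$ be their length divided by the square root of the area. Then $(n,\lambda^2)=(2,1)$ for **A** and $(1,2)$ for **B**. The numbers $n_g$ and $\lambda_g$ are the products over the three tori.

Each amplitude is a sum over pairs $(g,h)$.

- The Klein bottle with insertion $\Omega\mathcal Rg$ and twist $g^{-1}h$ counts points fixed by both $\mathcal Rg$ and $\mathcal Rh$.
- The annulus counts points of $L_g\cap L_h$.
- The Möbius strip counts points of $L_g$ fixed by $\mathcal Rh$.

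Two lines at an angle $\varphi\ne0$ meet $\lambda\lambda'|\sin\varphi|$ times. In such a torus the three multiplicities are therefore

$$nn'\lambda\lambda'|\sin\varphi|,\qquad \lambda\lambda'|\sin\varphi|,\qquad n'\lambda\lambda'|\sin\varphi| . \tag{6}$$

For $\varphi=0$ one has instead the lattice sums $\mathcal L[\alpha,\beta]$ of [3], whose Poisson resummation gives a weight $(\alpha\beta)^{-1/2}$:

| | **A** | **B** | weight |
|---|---|---|---|
| Klein bottle | $\mathcal L[1,1]$ | $\mathcal L[2,2]$ | $n^2\lambda^2/4$ |
| annulus | $\mathcal L[2,2]$ | $\mathcal L[1,1]$ | $\lambda^2/2$ |
| Möbius strip | $\mathcal L[2,2]$ | $\mathcal L[1,4]$ | $n\lambda^2/4$ |

The dependence on $n$ and $\lambda$ is the same as in (6). The oscillator traces depend only on the angles and can be taken from [3]. With the normalization constant $c$ of that paper, the RR part of the tree channel is

$$\frac{c}{16|G|}\int_0^\infty dl\sum_{g,h}\lambda_g\lambda_h\left(16n_gn_hZ^{\mathcal K}_{gh}+M_gM_hZ^{\mathcal A}_{gh}-8M_gn_hZ^{\mathcal M}_{gh}\right). \tag{7}$$

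Each $Z_{gh}$ contains the oscillators, the lattice sums normalized to tend to one, and a factor $2\sin\varphi_i$, up to sign, for each non-zero angle. As $l\to\infty$, all three tend to the same multiple of $\prod_i\cos\varphi_i$, the overlap of the RR ground states. The divergence is thus proportional to $\big\|\sum_g(M_g-4n_g)[L_g]\big\|^2$, and it vanishes for (5).

The "complete projector" test of [3] asks that the sectors be weighted by the sine factors alone. This happens when $n_g\lambda_g$ is independent of $g$. Here its values on the four orbits are $8,4,4,4$ or $2\sqrt2,4\sqrt2,4\sqrt2,4\sqrt2$, so the test fails.

The requirement behind the test, however, is that only $G$-invariant states propagate. The Klein bottle term of (7) is the overlap of the state $\sum_g|\Omega\mathcal Rg\rangle$ with itself. By (1) this state is invariant as soon as the weights are constant on each orbit. The test is therefore sufficient but not necessary.

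### 3.2 The closed string spectrum

We write C and V for chiral and vector multiplets and omit the gravity and dilaton multiplets. There are no $(2,1)$-forms, as shown in section 6. The untwisted $(1,1)$-forms give 3C.

A twist with $0\le v_i<1$ and $\sum v_i=1$ gives one $(1,1)$-form for each $G$-orbit of its fixed loci. An $\mathcal R$-invariant orbit contributes 1C, and a pair of orbits exchanged by $\mathcal R$ contributes 1C+1V [7].

In a square torus the two $\mathbb Z_4$ fixed points are separately invariant, and the four $\mathbb Z_2$ fixed points form three orbits. The counting is as follows.

| twist | permutations | orbits |
|---|---|---|
| $(\frac14,\frac34,0)$ | 6 | 4 |
| $(\frac12,\frac12,0)$ | 3 | 9 |
| $(\frac14,\frac14,\frac12)$ | 3 | 12 |

Every orbit is $\mathcal R$-invariant. Both orientations have $3+24+27+36=90$ chiral multiplets and no vectors.

### 3.3 The open string spectrum

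The following counting applies whenever $S=E$. Before projection, the massless states depend on the relative angles of the two planes [1].

- Coincident planes give a vector and three chiral multiplets.
- If exactly one angle vanishes, each common circle gives one chiral multiplet for each orientation of the string.
- If no angle vanishes, each common point gives one chiral multiplet. Its orientation is reversed when the angles change sign.

The Chan–Paton space is $\mathbb C^2\otimes\mathbb C^{M/2}$, and $\mathrm{End}(\mathbb C^2)$ contains each character of $E$ once. The projection by $E$ therefore just removes this factor. The projection by $G/E$ lets us fix the plane $a$ on which the string starts.

Reflection in $a$ preserves every orbit and reverses the angles. The number of chiral multiplets running from $a$ to an orbit is consequently

$$\#(\text{common circles})+\tfrac12\,\#(\text{isolated common points}), \tag{8}$$

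summed over the planes of that orbit, with three added if the orbit contains $a$. For two different orbits, $\Omega\mathcal R$ identifies the two orientations, and (8) is the number of bifundamentals.

For the orbit of $a$ itself, (8) equals $N_A+N_S$, the number of antisymmetric plus symmetric tensors. To separate them, write the trace of $\Omega\mathcal Rh$ on the chiral multiplets from $a$ to $\mathcal Rh\,a$ as $-M\tau_h$. The orbit has $|G|/4$ planes, so the trace on invariant states is $-\frac M4\sum_h\tau_h$. It also equals $\frac M2(N_S-N_A)$. Hence

$$N_A-N_S=\tfrac12\sum_{h\in G}\tau_h . \tag{9}$$

Let $\varphi_i$ be the angles between $a$ and $L_h$, chosen with $\sum\varphi_i=0$. Let $f$ be the number of components of $a\cap\mathrm{Fix}(\mathcal Rh)$, and let $\bar h$ be the element with angles $-\varphi_i$. Up to permutations of the tori,

$$\begin{array}{ll}
\varphi=(0,0,0): & \tau_h=3,\\
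\varphi=(\frac\pi2,-\frac\pi2,0): & \tau_h=1,\\
\text{any other }\varphi=(\phi,-\phi,0): & \tau_h=f,\\
\text{no angle vanishes}: & \tau_h+\tau_{\bar h}=f\,\mathrm{sgn}\prod_i\cos\varphi_i .
\end{array}\tag{10}$$

The first line describes three adjoints of an orthogonal group. The second is the projection on a type I D5-brane, with two antisymmetric tensors and one symmetric tensor [16]. The third is the antisymmetric hypermultiplet at an invariant intersection [7].

The last line follows from (3), applied at a fixed point. The local intersection numbers have the signs of $\prod\sin2\varphi_i$ and $\prod\sin\varphi_i$. If no angle equals $\pi/2$, the single multiplet enters exactly one of $\tau_h,\tau_{\bar h}$, and it is antisymmetric precisely when the two signs agree.

If one angle equals $\pi/2$, each invariant common circle of $a$ and its image has two fixed points. Then (3) makes one orientation symmetric and the other antisymmetric. The roles are exchanged for $\bar h$, so the sum vanishes, as (10) states with $\mathrm{sgn}\,0=0$.

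These rules reproduce the open string spectra for $\mathbb Z_2\times\mathbb Z_2$ and $\mathbb Z_4\times\mathbb Z_2$ in [3].

For $\mathbb Z_4\times\mathbb Z_4$, set $\epsilon_i=1$ or $2$ according as $a$ has type **A** or **B** in the $i$-th torus. Denote the elementary symmetric polynomials in the $\epsilon_i$ by $e_1,e_2,e_3$. Lines at angle $\pi/4$ meet once, and perpendicular lines meet $\epsilon_i$ times.

Suppose another orbit has the same type as $a$ in torus $i$. Two of its planes share one circle each with $a$, and the other two meet $a$ in $\epsilon_i$ points each. This gives $2+\epsilon_i$ bifundamentals.

Within the orbit of $a$, (8) gives $N_A+N_S=3+e_2$. The four cases of (10) occur $1,3,6,6$ times. In the third case $f=\epsilon_i\epsilon_j$, and in the fourth one angle is always $\pi/2$. Thus $N_A-N_S=\frac12(3+3+2e_2)$, and

$$N_A=3+e_2,\qquad N_S=0 . \tag{11}$$

The resulting spectra are listed in appendix B.

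## 4 The $\mathbb Z_6\times\mathbb Z_6$ $\Omega\mathcal R$–Orientifold

There are 36 planes, at angles $k_i\pi/6$ with $\sum k_i\equiv0\bmod6$. They form four orbits with the same types as in (5). Now $n_g=1$, so $M_g=4$ and the gauge group is $USp(2)^4$.

We set $\epsilon_i=1$ for **A** and $\epsilon_i=3$ for **B**. Lines with relative $k=\pm1,\pm2,3$ meet $1,\epsilon_i,2$ times respectively.

Consider an orbit whose type agrees with that of $a$ only in the third torus. Its three planes with $k_3=0$ give $1+1+4$ circles. Each of the values $k_3=\pm2$ gives $(2+2+1)\epsilon_3$ points. By (8) there are $6+5\epsilon_3$ bifundamentals.

For the orbit of $a$, the first two lines of (10) contribute 6 to $\sum\tau_h$. The third contributes $6+2e_2$. In the fourth, the permutations of $k=\pm(1,1,-2)$ contribute $e_1$, and $k=\pm(2,2,-4)$ contributes $-e_3$. The other twelve elements contain a right angle. Therefore

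$$N_A+N_S=3+2e_2+e_3,\qquad N_A-N_S=6+e_2+\tfrac12(e_1-e_3). \tag{12}$$

The closed string sectors are counted as in section 3.2.

| $6v$ | $(1,5,0)$ | $(2,4,0)$ | $(3,3,0)$ | $(1,1,4)$ | $(1,2,3)$ | $(2,2,2)$ |
|---|---|---|---|---|---|---|
| permutations | 6 | 6 | 3 | 3 | 6 | 1 |
| orbits | 1 | 4 | 4 | 2 | 4 | 9 |

With the untwisted sector this gives $h_{11}=84$.

All orbits but two are determined by which coordinates of the fixed point vanish, and are thus $\mathcal R$-invariant. The exceptions are the $(2,2,2)$ points with three non-zero coordinates, which form two orbits under even sign changes. The reflection reverses the non-zero $\mathbb Z_3$ fixed points of an **A** torus and fixes those of a **B** torus. We obtain 83C+1V for **AAA** and 84C for **BBB**.

## 5 The $\mathbb Z_6\times\mathbb Z_3$ $\Omega\mathcal R$–Orientifold

Here $G=\langle\theta\rangle\times H$, with $\theta=\mathrm{diag}(-1,-1,1)$ and $H=\mathbb Z_3\times\mathbb Z_3$. We keep all branes parallel to O-planes and obtain chirality from their twisted charges. This mechanism was used for $\mathbb Z_6$ by Honecker and Ott, following work on fractional branes for $\mathbb Z_4$ [18].

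Let $\omega=e^{2\pi i/3}$. In each of the first two tori, label the $\theta$ fixed points by $0,1,\omega,\bar\omega$, with $0$ and $1$ on the real axis. Then $H$ acts on the labels by multiplication and $\mathcal R$ by conjugation. A $\theta$-invariant line parallel to the real axis passes through $\{0,1\}$ or $\{\omega,\bar\omega\}$.

A fractional brane parallel to $L_1$ has a twisted charge $s(p)=\pm1$ at each of its four fixed points $p=(p_1,p_2)$. The overall sign is its $\theta$ eigenvalue. A discrete Wilson line reverses the relative sign of the two points on a line.

The orientifold acts by $s(p)\to-s(\bar p)$ [7]. Define

$$\xi=\delta_\omega-\delta_{\bar\omega},\qquad \eta=\delta_0+\delta_1,$$

and take branes through the origin of the third torus with

$$s_a=\xi\otimes\xi,\qquad s_{a'}=-\xi\otimes\xi,\qquad s_{b_\pm}=\pm\,\xi\otimes\eta , \tag{13}$$

together with their $H$-images.

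The branes $a$ and $a'$ are exchanged by $\Omega\mathcal R$, and $N_a$ copies carry $U(N_a)$. Each of $b_\pm$ is invariant. It meets the O-plane $L_\theta$ at right angles in two tori and lies on it in the third. The projection is therefore symplectic [16], and $N_b$ copies carry $USp(N_b)$.

The twisted charges in (13) cancel point by point. The invariant part of $H_3(T^6)$ has rank two and is detected by the period of $dz_1dz_2dz_3$. Condition (2) thus reduces to

$$9(2N_a+2N_b)\,\mathrm{Vol}(L_1)=4\cdot9\,\big(\mathrm{Vol}(L_1)+\mathrm{Vol}(L_\theta)\big).$$

This gives $N_a+N_b=8$ for **AAA** and **AAB**, and $N_a+N_b=4$ for **ABA** and **ABB**. Every other orientation is equivalent to one of these.

Up to an overall sign, the intersection number of two such branes is

$$a\circ b=\frac12\sum_{h\in H}\Big(I_1I_2-\sum_ps_a(p)\,s_b(h^{-1}p)\Big)I_3,\qquad I_i=\frac{2\epsilon_i}{\sqrt3}\,\mathrm{Im}\,h_i ,$$

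with $\epsilon_i$ as in section 4. The first term cancels between $h$ and $h^{-1}$.

In the second term, points with a vanishing label drop out, because their stabilizer rotates the third torus. For any other pair $p,p'$ there is a unique $h$ with $hp'=p$, and it has $h_3=\overline{p_1p_2}\,p_1'p_2'$. Hence

$$a\circ b=\pm\frac{\epsilon_3}{\sqrt3}\,\mathrm{Im}(\bar q_aq_b),\qquad q=\sum_ps(p)\,p_1p_2 . \tag{14}$$

From (13), $q_a=-q_{a'}=-3$ and $q_{b_\pm}=\pm i\sqrt3$. The intersections $a\circ a'$ and $b_+\circ b_-$ vanish, as do those with the O-planes. The chiral spectrum consists of $3\epsilon_3$ copies of $(N_a,N_b,1)+(\overline{N}_a,1,N_b)$.

In particular, the **AAA** orientation has a supersymmetric vacuum with

$$U(4)\times USp(4)\times USp(4):\qquad 3\,\big[(4,4,1)+(\bar4,1,4)\big] \tag{15}$$

and no other chiral matter. The choice $N_a=6$, $N_b=2$ gives three families of $U(6)\times USp(2)\times USp(2)$.

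## 6 The Remaining Point Groups

Chiral solutions for $\mathbb Z_2\times\mathbb Z_2$ and $\mathbb Z_4\times\mathbb Z_2$ are given in [4,5]. For completeness we give one for $\mathbb Z_2\times\mathbb Z_6$, whose model building rules are in [6].

This group is generated by $E$ and $\mathrm{diag}(1,\omega,\bar\omega)$. Take the first torus rectangular and the other two equal to $\mathbb C/\mathbb Z[\omega]$. A factorizable cycle is written $(n,m;\zeta_2,\zeta_3)$, and its invariant class depends only on $(n,m)\otimes\zeta_2\zeta_3$. Choose

$$a=(1,-1;e^{i\pi/3},1),\qquad b=(1,0;1,1),\qquad c=(0,1;-i\sqrt3,1).$$

All three are supersymmetric when the height of the first torus is $\sqrt3$ times its width.

In invariant homology $a+a'=b+c$. Of the twelve planes $L_g$, three have class $b$, three have class $3b$ and six have class $c$. All have $n_g=2$. For the gauge group $U(N_a)\times USp(N_b)\times USp(N_c)$, condition (2) reads

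$$6N_a(b+c)+6N_b\,b+6N_c\,c=96b+48c .$$

It is solved by $U(4)\times USp(12)\times USp(4)$. Exactly one image of $b$ meets $a$ transversally, and it does so once. There is thus a chiral $(4,12,1)$.

The groups $\mathbb Z_2\times\mathbb Z_6'$, $\mathbb Z_3\times\mathbb Z_3$, $\mathbb Z_4\times\mathbb Z_4$ and $\mathbb Z_6\times\mathbb Z_6$ behave differently. They act on every torus with order larger than two, so no untwisted $(2,1)$-form survives. Twisted three-forms would come from invariant one-forms on fixed tori. In these four groups, a twist of order $m$ with fixed tori lies in a subgroup $\mathbb Z_m\times\mathbb Z_m$. That subgroup preserves each of these tori and rotates it. Hence $h_{21}=0$.

It follows that the holomorphic period identifies the real third homology of the orbifold with $\mathbb C$. All supersymmetric branes and O-planes lie on the positive real axis, so their intersection numbers vanish. This argument does not require the branes to be flat.

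We conclude that chiral supersymmetric solutions exist exactly for $\mathbb Z_2\times\mathbb Z_2$, $\mathbb Z_4\times\mathbb Z_2$, $\mathbb Z_2\times\mathbb Z_6$ and $\mathbb Z_6\times\mathbb Z_3$.

## 7 The Number of Solutions

We now allow any of the eight groups and any lattice invariant under $G$ and $\mathcal R$. Discrete torsion and exotic O6-planes are also allowed, since they only change signs on the right-hand side of (2). The branes may be arbitrary flat D6-branes or coisotropic D8-branes with constant flux. We fix the action of $G$ and $\mathcal R$ on the lattice and let the moduli vary.

### 7.1 The charges

Since $G$ is not cyclic, a non-trivial subgroup acts trivially on the $i$-th complex plane. Averaging over it projects onto that plane. Together with $(1\pm\mathcal R)/2$, this shows that the lattice has discrete projections $r_i\mathbb Z$ and $r_i'\mathbb Z$ on the $x_i$ and $y_i$ axes. The six radii are the only metric moduli, and $G$ may relate some of them. With $\{i,j,k\}=\{1,2,3\}$, put

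$$u_0=r_1r_2r_3,\qquad u_i=r_ir_j'r_k',\qquad \mathcal V=\prod_ir_ir_i'=\sqrt{u_0u_1u_2u_3}\,.$$

Eight integer charges of a brane are defined by

$$\begin{aligned}
X_0u_0&=\int dx_1dx_2dx_3, & X_iu_i&=-\int dx_idy_jdy_k,\\
\mathcal V\,Y_0/u_0&=-\int dy_1dy_2dy_3, & \mathcal V\,Y_i/u_i&=\int dy_idx_jdx_k .
\end{aligned}\tag{16}$$

The one-forms are ordered by their torus label. For a D8-brane the integrals are taken over its induced D6 class. Condition (2) implies

$$\sum_aX_I^a=T_I,\qquad I=0,\dots,3, \tag{17}$$

where the integers $T_I$ do not depend on the moduli. Let $T\ge1$ be an upper bound for them. Individual charges can be negative, so (17) alone bounds nothing.

In appendix A we show that every flat supersymmetric brane satisfies, for $\{I,J,K,L\}=\{0,1,2,3\}$,

$$\sum_IX_Iu_I>0,\qquad \sum_IY_I/u_I=0, \tag{18}$$

$$X_Iu_I+X_Ju_J\ge0, \tag{19}$$

$$X_IX_J+Y_KY_L\ge0, \tag{20}$$

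$$X_J<0\ \Longrightarrow\ X_I>0,\quad Y_IY_J<0,\quad X_I|Y_I|\ge|X_JY_J| . \tag{21}$$

For factorizable branes, (20) and the last relation in (21) are equalities. In general they are not. For example, on a rectangular lattice take the plane

$$y_1=2x_1+x_2,\qquad y_2=x_1+2x_2,\qquad y_3=-x_3$$

in lattice units. It has $X=(1,2,2,-3)$ and $Y=(3,2,2,-1)$, so $X_0X_3+Y_1Y_2=1$. It is supersymmetric when the first two tori have equal areas and (18) holds.

### 7.2 The bound

We follow the strategy of [9], which first bounds two of the four charges and then separates the other two by a slope. The use of wrapping numbers there is replaced by (19)–(21). These relations are symmetric in the four indices, so we may assume $u_0\ge u_1\ge u_2\ge u_3$.

By (19), at most one $X_Iu_I$ is negative, and its modulus does not exceed any of the others. Therefore

$$|X_0|u_0\le\sum_{I\ge0}X_Iu_I,\qquad |X_1|u_1\le\sum_{I\ge1}X_Iu_I .$$

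Summing over the branes gives

$$\sum_a|X_0^a|\le4T,\qquad \sum_a|X_1^a|\le3T . \tag{22}$$

Say that a brane has type 2 if $X_2<0$ and type 3 if $X_3<0$. In either case $Y_2Y_3<0$ by (21). Then (20) and (22) give

$$1\le|Y_2Y_3|\le X_0X_1\le D,\qquad D=12T^2 . \tag{23}$$

The slope $\rho=|Y_2/Y_3|$ thus belongs to a finite set of rational numbers.

For type 2, the sign of $Y_2$ is opposite to that of the other three $Y_I$. The second relation in (18) then gives $|Y_2|/u_2>|Y_3|/u_3$. For type 3 the inequality is reversed. Together with (21) we have

$$\begin{aligned}
\text{type 2}:&\quad \rho>u_2/u_3,\qquad X_3\ge\rho\,|X_2|,\\
\text{type 3}:&\quad \rho<u_2/u_3,\qquad |X_3|\le\rho\,X_2 .
\end{aligned}\tag{24}$$

Let $P_2$ be the sum of $|X_2|$ over type 2, and $P_3$ the sum of $|X_3|$ over type 3. Suppose first that both types occur. Let $\rho_+=p'/q'$ be the smallest slope of type 2 and $\rho_-=p/q$ the largest slope of type 3, with $pq\le D$ and $p'q'\le D$. By (24), $\rho_+>\rho_-$, and hence $\rho_+-\rho_-\ge1/(qq')$.

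By (17), the positive values of $X_I$ add up to at most $T+P_I$ for $I=2,3$. So (24) yields

$$\rho_+P_2\le T+P_3,\qquad P_3\le\rho_-(T+P_2).$$

Eliminating one unknown at a time, we find

$$P_2\le\frac{T(1+\rho_-)}{\rho_+-\rho_-}\le T(p+q)\,q',\qquad P_3\le\frac{T(1+\rho_+)\rho_-}{\rho_+-\rho_-}\le T(p'+q')\,p .$$

Both are at most $TD(D+1)$. If only one type occurs, the corresponding inequality alone gives $P_I\le TD$. In all cases

$$\sum_a|X_I^a|\le T+2TD(D+1)\le313\,T^5,\qquad I=0,\dots,3. \tag{25}$$

Each brane has some $X_I\ge1$ by (18), so (25) also bounds the number of branes.

If $Y_K\ne0$, then (18) provides a $Y_L$ of opposite sign, and (20) gives $|Y_K|\le|Y_KY_L|\le X_IX_J$. All eight charges are therefore bounded, for D6-branes and D8-branes alike.

A D6-brane has twelve further wrapping numbers, which the orbifold projection removes from the tadpole condition. Equation (31) in appendix A bounds them in terms of $X$ and $Y$. The twenty numbers together determine the three-torus up to translation. For a given multiplicity there are finitely many inequivalent Chan–Paton representations of its stabilizer.

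Thus, up to positions and Wilson lines, only finitely many supersymmetric configurations of flat D6-branes occur over the whole moduli space of the orbifold.

The exponent in (25) cannot be lowered when the $T_I$ are treated as free parameters (compare the two-stack estimates in [9]). For $j\ge2$, take the wrapping numbers

$$(1,-j^3)(1,j)(j,-1),\qquad (1,j^3+j)(1,j-1)(j+1,-1).$$

Their charges $X_I$ add up to $(2j+1,2j-1,j,j)$, and the orientifold images double this. The first brane has $X_3=j^5$. For $u_0=u_1=u$ and $u_3=1$, supersymmetry requires

$$\frac{2}{ju}=\frac1{j^3}\Big(\frac1{u_2}-\frac1{j^2}\Big),\qquad \frac{2j}{(j^2-1)u}=\frac1{j^3+j}\Big(\frac1{j^2-1}-\frac1{u_2}\Big).$$

The ratio of the right-hand sides takes every positive value for $j^2-1<u_2<j^2$, so a solution exists.

## 8 Conclusions

All eight groups $\mathbb Z_N\times\mathbb Z_M$ give perturbatively consistent supersymmetric $\Omega\mathcal R$ orientifolds. The restriction to four groups in [3] came from requiring equal weights for O-planes that no symmetry relates. On factorizable lattices without discrete torsion, exactly four groups allow chiral matter. For $\mathbb Z_6\times\mathbb Z_3$, three families arise from branes parallel to the O-planes.

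The finiteness theorem of [9] extends to every such group, every invariant lattice and all flat D6-branes. When coisotropic D8-branes are present, we have bounded the number of branes and the charges (16), but have not classified the embeddings of the D8-branes. Curved branes and closed string fluxes are not covered.

## A Inequalities for the charges of flat branes

### A.1 The periods

Write $w_I=\alpha_I+i\beta_I$, with $\alpha_I=X_Iu_I$ and $\beta_I=\mathcal VY_I/u_I$.

Consider a supersymmetric D6-brane of volume $V$. An oriented orthonormal tangent frame forms the columns of a matrix $W\in SU(3)$. Reflection in the brane is $z\to U\bar z$, with $U=WW^T$. Since the cofactor matrix of $W$ is $\overline W$,

$$\int dz_1dz_2dz_3=V,\qquad \int d\bar z_1dz_2dz_3=V\,\overline U_{11}.$$

By (16), the first integral is $\sum_Iw_I$, and the second is the complex conjugate of $w_0+w_1-w_2-w_3$. Together with the analogous relations for the other tori, this gives

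$$w_I=\frac V4\big(1+\mathrm{tr}\,\kappa_IU\big). \tag{26}$$

Here $\kappa_0=1$, and $\kappa_i$ is the non-trivial element of $E$ that fixes $z_i$.

The same formula holds for coisotropic branes. Their gluing matrix is again $z\to U\bar z$ with $U$ unitary, but $U$ need not be symmetric [19]. The RR couplings are the Born–Infeld volume $V$ times the spinor representative of the gluing matrix.

Preserving the supercharges of the O-planes requires $U\in SU(3)$, acting on spinors as $\Lambda^*U$. This matrix has diagonal entries $1,U_{ii},\overline U_{ii},1$. The reflection $\mathcal R$ reverses all three spinor weights, and so do exactly the forms with one leg in each torus. The periods (16) are therefore $V$ times a fixed linear function of these diagonal entries. The D6 calculation determines that function to be (26). The invariant $B$-field is a sum of terms $dx_j\wedge dy_j$ and does not affect these periods.

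In the next subsection $U$ is an arbitrary element of $SU(3)$. Replacing $U$ by $\kappa_JU$ and relabelling the tori generates all permutations of the $w_I$. It is thus enough to prove each inequality for one choice of indices.

### A.2 The inequalities

Equation (18) is the statement $\sum w_I=V$. Equation (19) follows from

$$w_0+w_i=\frac V2(1+U_{ii}) \tag{27}$$

and $|U_{ii}|\le1$.

For (20), equation (26) gives

$$\alpha_0\alpha_1+\beta_2\beta_3=\frac{V^2}{16}\Big(|1+U_{11}|^2-|U_{22}+\overline U_{33}|^2\Big).$$

Unitarity implies $\sum_{j,k\ge2}|U_{jk}|^2=1+|U_{11}|^2$, and $\det U=1$ implies $U_{22}U_{33}-U_{23}U_{32}=\overline U_{11}$. Hence

$$|U_{22}+\overline U_{33}|^2+|U_{23}-\overline U_{32}|^2=|1+U_{11}|^2 .$$

Using $\mathcal V^2=u_0u_1u_2u_3$, and then replacing $U$ by $\kappa_2U$, we obtain

$$\begin{aligned}
u_0u_1(X_0X_1+Y_2Y_3)&=\tfrac1{16}V^2\,|U_{23}-\overline U_{32}|^2,\\
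u_2u_3(X_2X_3+Y_0Y_1)&=\tfrac1{16}V^2\,|U_{23}+\overline U_{32}|^2 .
\end{aligned}\tag{28}$$

This proves (20).

For (21), take $J=0$. Write the eigenvalues of $U$ as $e^{2i\vartheta_k}$ with $\sum\vartheta_k=0$. Then $U_{ii}=\sum_k\mu_{ik}e^{2i\vartheta_k}$, where $\mu_{ik}\ge0$ and $\sum_k\mu_{ik}=1$. Let $c_k,s_k,t_k$ be the cosine, sine and tangent of $\vartheta_k$. For $\{k,l,m\}=\{1,2,3\}$ we have $c_k=c_lc_m-s_ls_m$, and (26), (27) become

$$w_0=V(c_1c_2c_3-is_1s_2s_3),\qquad w_i=V\sum_k\mu_{ik}(-c_ks_ls_m+is_kc_lc_m). \tag{29}$$

Suppose $\alpha_0<0$. Then $t_lt_m=1-c_k^2/(c_1c_2c_3)>1$, so the $t_k$ are non-zero and have a common sign. With $P=t_1t_2t_3$, equation (29) reads

$$\beta_0=-\alpha_0P,\qquad \alpha_i=-\alpha_0P\sum_k\frac{\mu_{ik}}{t_k},\qquad \beta_i=\alpha_0\sum_k\mu_{ik}t_k .$$

Thus $\alpha_i>0$ and $\beta_i\beta_0<0$. Finally, the Cauchy–Schwarz inequality gives

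$$\frac{X_iY_i}{X_0Y_0}=\Big(\sum_k\frac{\mu_{ik}}{t_k}\Big)\Big(\sum_k\mu_{ik}t_k\Big)\ge1 , \tag{30}$$

which completes the proof of (21).

### A.3 The remaining wrapping numbers

The other twelve integers of a D6-brane are defined, for $i\ne j$, by

$$v_{ij}=\int dz_i\,dx_j\,dy_j=r_jr_j'\,(r_i\,m_{ij}+i\,r_i'\,m_{ij}') .$$

The cofactor expansion used in A.1 gives $v_{12}=-v_{13}=\frac i2V\,\overline U_{23}$. In particular, $m_{12}$ and $m_{13}$ vanish together, and so do $m_{12}'$ and $m_{13}'$.

Since $U$ is symmetric, the right-hand sides of (28) equal $-\mathrm{Re}\,v_{12}\,\mathrm{Re}\,v_{13}$ and $-\mathrm{Im}\,v_{12}\,\mathrm{Im}\,v_{13}$. The radii cancel, leaving

$$X_0X_1+Y_2Y_3=-m_{12}m_{13},\qquad X_2X_3+Y_0Y_1=-m_{12}'m_{13}' . \tag{31}$$

Each of these four integers is therefore either zero or a divisor of the corresponding non-zero left-hand side. Permuting the tori bounds the other eight.

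## B Tables of massless spectra

The index 0 refers to the orbit of $L_1$, and $i,j=1,2,3$ to the other three orbits. The open string rows give numbers of chiral multiplets, for each $i$ or each pair $i<j$. Antisymmetric tensors include their trace, and are singlets for $USp(2)$.

**The $\mathbb Z_4\times\mathbb Z_4$ model**

| | **AAA** | **BBB** |
|---|---|---|
| closed strings | 90C | 90C |
| gauge group | $USp(16)\times USp(4)^3$ | $USp(2)\times USp(8)^3$ |
| antisymmetric of factor 0 | 6 | 15 |
| antisymmetric of factor $i$ | 11 | 8 |
| bifundamental $(0,i)$ | 3 | 4 |
| bifundamental $(i,j)$ | 4 | 3 |

**The $\mathbb Z_6\times\mathbb Z_6$ model**

| | **AAA** | **BBB** |
|---|---|---|
| closed strings | 83C+1V | 84C |
| gauge group | $USp(2)^4$ | $USp(2)^4$ |
| antisymmetric of factor 0 | 10 | 54 |
| symmetric of factor 0 | 0 | 30 |
| antisymmetric of factor $i$ | 31 | 17 |
| symmetric of factor $i$ | 11 | 3 |
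| bifundamental $(0,i)$ | 11 | 21 |
| bifundamental $(i,j)$ | 21 | 11 |
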